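\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{problemA}{Problem~A}
\newtheorem*{problemB}{Problem~B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\Dsg}{\mathsf D_{\mathsf{sg}}}
\newcommand{\T}{\mathsf T}
\newcommand{\smod}{\operatorname{\mathsf{mod}}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
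\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\Tri}{\operatorname{\mathsf{Tri}}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Infinitesimal group schemes and singular equivalences]
{Infinitesimal group schemes and equivariant singularity categories of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite dimensional restricted Lie algebra in characteristic $p$. We construct a graded polynomial ring with an action of $\alpha_p$ whose equivariant graded singularity category is the bounded derived category of a triangular matrix algebra over $u(\g)$. More generally, after inverting one cohomology class, equivariance under an arbitrary infinitesimal group scheme $\Gamma$ can be traded for equivariance under a Frobenius kernel of the additive group, acting on a scheme of jets. The construction gives a functorial injective resolution of the trivial $\Gamma$-module which is finitely generated over a polynomial ring of chain maps. As applications: (i) we obtain singular equivalences for skew group algebras, and (ii) we describe the cohomology of $\Gamma$ exactly in terms of jets. The Friedlander--Suslin theorem for $\Gamma$ is an immediate consequence.
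\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and the Main Results}

The singularity category of Buchweitz \cite{Buch} and Orlov \cite{Orlov} vanishes for rings of finite global dimension. Karakikes, Kontogeorgis and Psaroudakis \cite{KKP} studied its behaviour under a finite group $G$ of invertible order. They showed that it commutes with equivariantization up to retracts, and they lifted the singular equivalences of \cite{PSS} to skew group algebras. In that setting the group creates no singularities, and the same group acts on both sides of every equivalence.

The situation changes when the group is not linearly reductive, since a regular ring can then have a nonzero equivariant singularity category. Let $k$ be a field of characteristic $p>0$. The smallest infinitesimal example of such a group is $\alpha_p$. An action of $\alpha_p$ on an algebra $R$ is a derivation $\partial$ with $\partial^p=0$, and the role of the skew group algebra is played by the smash product $R\#k\alpha_p$.

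\begin{problemA}
Which triangulated categories occur as singularity categories of the algebras $S\#k\alpha_p$, where $S$ is a commutative polynomial ring?
\end{problemA}

Although both the ring and the group are commutative, the answer involves the entire representation theory of restricted Lie algebras. Write $\Tri_m(A)$ for the algebra of triangular $m\times m$ matrices over $A$, and $\Dsg^{\Z}$ for the singularity category of graded modules. The first main result is a special case of Theorem~\ref{main-height-one}.

\begin{thmA}
Let $\g$ be a restricted Lie algebra of dimension $n$ over $k$. There is a graded polynomial ring $S$ in $(p-1)n$ variables, with a derivation $\partial$ of degree one satisfying $\partial^p=0$, and a triangle equivalence
\[
\Db\big(\smod \Tri_{p-1}(u(\g))\big)\xrightarrow{\ \simeq\ }\Dsg^{\Z}(S\#k\alpha_p).
\]
The pair $(S,\partial)$ is functorial in $\g$.
\end{thmA}

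Restricted Lie algebras correspond to infinitesimal group schemes of height at most one. Theorem~A therefore exchanges a noncommutative group acting on a point for a commutative group acting on an affine space. This suggests a second question.

\begin{problemB}
Let an arbitrary infinitesimal group scheme $\Gamma$ act on an algebra $B$. Can its equivariant derived category be described by an action of one commutative group scheme, which depends only on the height of $\Gamma$?
\end{problemB}

Let $\Gamma$ have height at most $r$, and put $q=p^r$ and $E=\mathbb G_{a(r)}$. Let $X$ be the scheme of all maps of schemes $f\colon E\to\Gamma$ with $f(0)=1$. Its coordinate ring $S$ is graded, and $E$ acts on $X$ by
\[
(s\cdot f)(t)=f(s)^{-1}f(s+t).
\]
The ring $S$ is polynomial if $r=1$, or if $\Gamma$ is the $r$-th Frobenius kernel of a smooth group. Twisting by the cocycle $f(s)$ gives an action of $E$ on $B\otimes S$.

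For an algebra $R$ with an $E$-action, let $\T(R)$ be the quotient of $\Db(\smod R\#kE)$ by the modules induced from $\mathbb G_{a(r-1)}$, as in Definition~\ref{tate}, and let $\T^{\Z}(R)$ be its graded version. If $r=1$ and $R$ has finite global dimension, these are the singularity categories of $R\#kE$. The second main result is proved in Theorems~\ref{main-ff}, \ref{main-dense} and~\ref{main-ungraded}.

\begin{thmB}
Let $\Gamma$ act on a left noetherian algebra $B$, and let $E$ act trivially on $B\#k\Gamma$. Then $M\mapsto M\otimes S$ induces fully faithful triangle functors
\[
\T(B\#k\Gamma)\longrightarrow\T(B\otimes S),\qquad
\T^{\Z}(B\#k\Gamma)\longrightarrow\T^{\Z}(B\otimes S).
\]
If $S$ is a polynomial ring, then moreover:
\begin{itemize}
\item[(i)] the second functor is an equivalence up to retracts whenever $B$ has finite global dimension;
\item[(ii)] the first functor is an equivalence up to retracts when $B=k$.
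\end{itemize}
\end{thmB}

Both results rest on a new resolution. Put $d=q/p$, and let $u\in kE$ be the divided power $\partial^{(d)}$. The following is proved in Theorem~\ref{main-res} and Corollary~\ref{fs}.

\begin{thmC}
For every $\Gamma$-module $M$, the cohomology $H^*(\Gamma,M)$ is the cohomology of the complex
\[
M\otimes S_0\xrightarrow{\,u\,}M\otimes S_d\xrightarrow{u^{p-1}}M\otimes S_q
\xrightarrow{\,u\,}M\otimes S_{q+d}\xrightarrow{u^{p-1}}M\otimes S_{2q}\to\cdots .
\]
Its differential is linear over the $q$-th powers in $S$.
\end{thmC}

Since $S$ is finite over the subalgebra generated by its $q$-th powers, Theorem~C contains the infinitesimal case of the finite generation theorem of Friedlander and Suslin \cite{FS}. That theorem is of course known. The new statements are the complex and the equivalences, and our proofs use neither finite generation nor support varieties.

The closest earlier work is as follows. In height one, May \cite{May} constructed a small resolution of a different form. For $p=2$ and $r=1$, Theorems~A and~C are instances of Koszul duality \cite{Priddy,Pos}. Troesch \cite{Troesch} resolved Frobenius twists of symmetric powers by $p$-complexes of strict polynomial functors, extending a construction of \cite{FS} for $p=2$, and Touz\'e \cite{Touze} used these complexes to construct universal classes. The linear input to our argument, statement \eqref{troesch} below, is a version of Troesch's theorem, of which we include a proof. The main new idea is to read such a $p$-complex as a ring of functions on jets. It then becomes functorial for nonlinear maps, in particular for the translations of $\Gamma$. Stable categories of algebras with a Hopf action are the subject of hopfological algebra \cite{Khovanov,Qi}, and the passage to $\T$ is modelled on Smith theory \cite{Treumann}. The method uses that $k[\Gamma]$ is commutative and local. It does not apply to constant $p$-groups, and it does not settle the finite generation conjecture of \cite{EO} for general Hopf algebras.

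The paper is organized as follows. Section~\ref{prelim} introduces the categories $\T(R)$ and a class of negligible modules. In Section~\ref{jets} we study jets and construct the resolution. Section~\ref{singular} contains the proofs of Theorems~A and~B. In Section~\ref{applications} we turn to cohomology, skew group algebras and examples.

\section{Equivariant Preliminaries}\label{prelim}

Modules are left modules, and unadorned tensor products are over $k$. We write $\smod$ and $\gr$ for finitely generated ungraded and graded modules, and we put $M(j)_w=M_{j+w}$. A fully faithful functor is an \textbf{equivalence up to retracts} if every object of its target is a direct summand of an object of its image. For group schemes we follow \cite{Jantzen}.

\subsection{The Acting Group}
Fix $r\geq1$, and put $q=p^r$, $d=p^{r-1}$ and $E=\mathbb G_{a(r)}=\operatorname{Spec}k[s]/(s^q)$. The coaction on an $E$-module is written $y\mapsto\sum_{i<q}\partial^{(i)}y\otimes s^i$. With $u_i=\partial^{(p^i)}$ we have
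\[
kE=k[u_0,\dots,u_{r-1}]/(u_0^p,\dots,u_{r-1}^p).
\]
We grade $kE$ by $\deg\partial^{(i)}=i$. Put
\[
u=u_{r-1},\qquad U=k[u]/(u^p),\qquad E'=\mathbb G_{a(r-1)} .
\]
Then $kE=kE'\otimes U$ as graded algebras.

Let $W$ be the regular module of $E/E'\cong\alpha_p$, generated in degree zero. The exact sequence
\begin{equation}\label{v}
0\to k(-q)\to W(-d)\xrightarrow{\,u\,}W\to k\to0
\end{equation}
defines a class $v\in H^2(E,k)$ of internal degree $-q$.

\subsection{Tate Categories}
Let $R$ be a left noetherian algebra with an $E$-action. We can tensor $R\#kE$-modules with $E$-modules. Hence \eqref{v} gives natural morphisms $v_M\colon M\to M[2]$ in the derived category. They are respected by every exact functor which commutes with tensoring by $E$-modules.

\begin{defn}\label{tate}
The \textbf{Tate category} $\T(R)$ is the Verdier quotient of $\Db(\smod R\#kE)$ by the thick subcategory $\mathcal I$ generated by the modules $M\otimes W$. If $R$ is graded compatibly with $kE$, we define $\T^{\Z}(R)$ in the same way from $\Db(\gr R\#kE)$.
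\end{defn}

The next lemma is a standard central localization argument, compare \cite{Balmer}.

\begin{lem}\label{localization}
The following hold.
\begin{itemize}
\item[(i)] $\Hom_{\T(R)}(M,N)=\varinjlim_j\Hom_{\Db}(M,N[2j])$, where the transition maps are given by $v$. The same holds for $\T^{\Z}(R)$ with $N(-jq)[2j]$ in place of $N[2j]$.
\item[(ii)] If $r=1$ and $R$ has finite global dimension, then $\T(R)=\Dsg(R\#kE)$ and $\T^{\Z}(R)=\Dsg^{\Z}(R\#kE)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Since $W$ is projective over $E/E'$, we have $v_W=0$, and so $v$ vanishes on each $M\otimes W$. Nilpotence of $v$ passes to cones and summands, hence $v$ is nilpotent on every object of $\mathcal I$. By \eqref{v}, the cone of $v_N$ lies in $\mathcal I$.

Suppose that $\sigma\colon N\to N'$ has cone $C\in\mathcal I$. For large $j$, the composite of $C[-1]\to N$ with $v_N^j$ is zero, so $v_N^j$ factors through $\sigma$. The formula follows from the calculus of fractions.

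(ii) Here $M\otimes W\cong(R\#kE)\otimes_RM$. This module has finite projective dimension, and for $M=R$ it is free of rank one. Thus $\mathcal I$ consists of the perfect complexes.
\end{proof}

\subsection{Negligible Modules}

\begin{defn}
A graded $E$-module, possibly of infinite dimension, is \textbf{negligible} if its degrees are bounded below and it is free over $U$. We denote the class of negligible modules by $\N$.
\end{defn}

\begin{lem}\label{negligible}
All modules in this lemma are graded $E$-modules which are bounded below.
\begin{itemize}
\item[(i)] The class $\N$ is closed under summands. If two terms of a short exact sequence lie in $\N$, then so does the third.
\item[(ii)] Let $M=F^0\supseteq F^1\supseteq\cdots$ be a filtration which reaches zero in each degree. If all $F^j/F^{j+1}$ lie in $\N$, then $M\in\N$.
\item[(iii)] If $M\in\N$, then $M\otimes N\in\N$ for every $N$.
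\end{itemize}
\end{lem}
\begin{proof}
Statement (i) holds because free, projective and injective $U$-modules coincide. A $U$-module is free if and only if $\ker u=\operatorname{im}u^{p-1}$, and this can be tested degree by degree. In (ii), the module $M/F^j$ lies in $\N$, and for large $j$ it agrees with $M$ in any prescribed finite set of degrees. For (iii), apply (ii) to the filtration $M\otimes N_{\geq j}$, whose quotients are direct sums of shifts of $M$.
\end{proof}

We shall also use the stable category $\underline{\gr}\,U=\Dsg^{\Z}(U)$. On its objects the suspension $[2]$ agrees with the degree shift $(q)$, and for $p=2$ already $[1]$ agrees with $(d)$. By the Krull--Schmidt theorem, an object of $\underline{\gr}\,U$ which is isomorphic to a nonzero degree shift of itself is zero.

\section{Equivariant Jets}\label{jets}

In this section we show that the ring of functions on jets in $\Gamma$ differs from $k$ by a negligible module.

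\subsection{Symmetric Powers}
For a finite dimensional graded $E$-module $V$, let $V^{(a)}\subseteq\Sym^{p^a}V$ be its Frobenius twist, spanned by the $p^a$-th powers. For $m>0$ put $\Omega^i_m=\Sym^{m-i}V\otimes\ext^iV$. We need two classical facts, see \cite[Section~4]{FS}. The Koszul complex
\[
0\to\Omega^m_m\to\dots\to\Omega^1_m\to\Omega^0_m\to0
\]
is exact. If $p$ divides $m$, then the de Rham complex $\Omega^0_m\to\dots\to\Omega^m_m$ has $i$-th cohomology $\Sym^{m/p-i}V^{(1)}\otimes\ext^iV^{(1)}$, by Cartier's theorem. Both statements are equivariant for the group scheme $\mathrm{GL}(V)$.

\begin{lem}\label{powers}
Suppose that $V,V^{(1)},\dots,V^{(b)}$ are negligible. Then $\Sym^mV$ and $\ext^mV$ are negligible for every $m>0$ which is not divisible by $p^{b+1}$.
\end{lem}
\begin{proof}
We use induction on $m$, for all $V$ and $b$ at once. The case $m=1$ is clear. Write $m=p^am'$ with $m'$ prime to $p$, so that $a\leq b$.

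Suppose that $m'>1$. Since $\binom m{p^a}$ is nonzero in $k$, the module $\Sym^mV$ is a summand of $\Sym^{p^a}V\otimes\Sym^{m-p^a}V$. The latter is negligible by induction and Lemma~\ref{negligible}(iii). Exterior powers are treated in the same way.

Now let $m=p^a>1$. By induction, $\Omega^i_m$ is negligible for $0<i<m$. By induction applied to $V^{(1)}$ and $b-1$, so is all cohomology of the de Rham complex. In $\underline{\gr}\,U$, the Koszul and de Rham complexes therefore give
\[
\Sym^mV\cong(\ext^mV)[m-1],\qquad \ext^mV\cong(\Sym^mV)[m-1].
\]
Hence $\Sym^mV$ is stably isomorphic to its degree shift by $(m-1)q\neq0$. It is thus zero in $\underline{\gr}\,U$, and so is $\ext^mV$.
\end{proof}

\subsection{The Scheme of Jets}
From now on $\Gamma$ is an infinitesimal group scheme of height at most $r$. Let $L$ be the affine scheme of all maps $E\to\Gamma$, so that $L(C)=\Gamma(C[t]/(t^q))$ for a commutative algebra $C$. Put $\cO=k[L]$.

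The group $\Gamma$ acts on $L$ by $f\mapsto\gamma f$, and $E$ acts by $f(t)\mapsto f(s+t)$. These actions commute. Rescaling $t$ gives a nonnegative grading on $\cO$, with $\cO_0=k[\Gamma]$. The grading is preserved by $\Gamma$ and makes $\cO$ a graded $E$-module.

Let $X\subseteq L$ be defined by $f(0)=1$, and put $S=k[X]$. Multiplication gives an isomorphism $\Gamma\times X\cong L$. Consequently
\begin{equation}\label{torsor}
\cO\cong k[\Gamma]\otimes S,\qquad S\cong\cO^\Gamma,
\end{equation}
and $E$ acts on $X=L/\Gamma$ by the formula in the introduction. If
\[
k[\Gamma]\cong k[z_1,\dots,z_n]/(z_1^q,\dots,z_n^q),
\]
then $S$ is a polynomial ring with $n$ variables in each of the degrees $1,\dots,q-1$. This applies when $r=1$, and also to $r$-th Frobenius kernels of smooth groups.

Let $\m\subseteq\cO$ be the ideal of the constant map with value $1$. It is graded and stable under $E$, but in general not under $\Gamma$.

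\begin{prop}\label{key}
The module $\m^j/\m^{j+1}$ is negligible for every $j\geq1$.
\end{prop}
\begin{proof}
Freeness over $U$ can be tested after a field extension, so we may assume that $k$ is perfect. Then $k[\Gamma]$ is a tensor product of algebras $k[x]/(x^{p^e})$ with $1\leq e\leq r$, see \cite[14.4]{Waterhouse}. Write a jet as $x(t)=\sum_{i<q}x_it^i$. We find that $\cO$ is, as a graded algebra with an $E$-action, a tensor product of algebras
\[
\cO(e)=k[x_0,\dots,x_{q-1}]\big/\big(x_i^{p^e}\mid i<p^{r-e}\big),
\]
where $\deg x_i=i$ and $\partial^{(j)}x_i=\binom{i+j}jx_{i+j}$.

The action preserves the polynomial degree, which we indicate by an upper index. The module $\m^j/\m^{j+1}$ is the part of $\cO$ of polynomial degree $j$. By Lemma~\ref{negligible}(iii), it suffices to show that $\cO(e)^m\in\N$ for $m>0$.

Let $V$ be the span of $x_0,\dots,x_{q-1}$. We first claim that
\begin{equation}\label{troesch}
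\Sym V\big/k[x_0^q]\ \text{ is negligible in each polynomial degree.}
\end{equation}
The $kE$-module $V$ is free on $x_0$. For $a<r$ we have $u(y^{p^a})=(u_{r-1-a}y)^{p^a}$, so $V^{(a)}\in\N$. By Lemma~\ref{powers}, the modules $\Sym^mV$ and $\ext^mV$ are negligible unless $q$ divides $m$.

Let $m>0$ be a multiple of $q$. Since $\dim V=q$, the Koszul complex gives
\[
\Sym^mV\cong(\Sym^{m-q}V\otimes\ext^qV)[q-1]\quad\text{in }\underline{\gr}\,U .
\]
Here $\ext^qV$ is one dimensional, and $[q-1]$ acts on objects as a degree shift. By induction, $\Sym^mV$ is the sum of a one dimensional and a free $U$-module. On the other hand, $x_0^m$ is $E$-invariant and spans the part of degree zero. Therefore
\[
\Sym^mV=kx_0^m\oplus(\Sym^mV)_{>0}
\]
as $E$-modules. The second summand must be free over $U$, which proves \eqref{troesch}.

Now put $R=k[x_i^{p^e}\mid i<p^{r-e}]\subseteq\Sym V$. If $e=r$, then $R=k[x_0^q]$. If $e<r$, the identity
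\[
x(t)^{p^e}=\sum_{i<p^{r-e}}x_i^{p^e}\,(t^{p^e})^i
\]
identifies $R$ with the ring $\Sym V$ formed for $\mathbb G_{a(r-e)}$, on which $E$ acts through $s\mapsto s^{p^e}$. Under this identification $u$ acts as $u_{r-e-1}$. So in both cases $R/k[x_0^q]$ is negligible in each polynomial degree, by \eqref{troesch}. Hence so is $\Sym V/R$.

The ring $\Sym V$ is free over $R$ on a monomial basis of $\cO(e)$. Thus the $E$-submodules $F_j=R\cdot\Sym^{\leq j}V$ satisfy $F_0=R$ and $F_j/F_{j-1}\cong R\otimes\cO(e)^j$. It follows that the negligible module $(\Sym V/R)^m$ has a filtration with quotients
\[
R^{m-j}\otimes\cO(e)^j\quad(0<j<m)\qquad\text{and}\qquad\cO(e)^m .
\]
Induction on $m$ and Lemma~\ref{negligible} give $\cO(e)^m\in\N$.
\end{proof}

\begin{cor}\label{flat}
Let $P$ be a graded $E$-equivariant $\cO$-module which is bounded below and flat over $\cO$. Then $\m P$ is negligible. In particular, $\cO/k\cong\m$ is negligible.
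\end{cor}
\begin{proof}
By flatness, $\m^jP/\m^{j+1}P\cong(\m^j/\m^{j+1})\otimes(P/\m P)$, and this is negligible for $j\geq1$. Since $\m_0$ is nilpotent, the filtration $\m^jP$ reaches zero in each degree. Now apply Lemma~\ref{negligible}(ii).
\end{proof}

\subsection{The Resolution}
For a $\Gamma$-module $M$, we identify $M\otimes S$ with $(M\otimes\cO)^\Gamma$ by \eqref{torsor}. In this way $M\otimes S$ becomes a graded $E$-module. If we regard its elements as functions $\beta\colon X\to M$, the action is $(s\cdot\beta)(f)=f(s)\,\beta(s\cdot f)$.

\begin{thm}\label{main-res}
The complex
\[
I^\bullet\colon\quad\cO_0\xrightarrow{\,u\,}\cO_d\xrightarrow{u^{p-1}}\cO_q\xrightarrow{\,u\,}\cO_{q+d}\xrightarrow{u^{p-1}}\cO_{2q}\to\cdots
\]
is an injective resolution of the trivial $\Gamma$-module, and it is functorial in $\Gamma$. Consequently the complex of Theorem~C computes $H^*(\Gamma,M)$.
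\end{thm}
\begin{proof}
The differentials are $\Gamma$-linear, since the actions of $\Gamma$ and $E$ commute. Each term $\cO_w\cong k[\Gamma]\otimes S_w$ is injective. As a graded $U$-module, $\cO$ is the direct sum of $k$ and $\m$. The module $\m$ is free and vanishes in negative degrees, so its contribution to the complex is exact. Hence $I^\bullet$ resolves $k$. Finally, $M\otimes I^\bullet$ is an injective resolution of $M$, and its invariants form the complex of Theorem~C.
\end{proof}

\section{Equivariant Singularity Categories}\label{singular}

Let $\Gamma$ act on a left noetherian algebra $B$. We place $B$ in degree zero and let $E$ act trivially on it. Put
\[
A=B\#k\Gamma,\qquad\widetilde B=(B\otimes\cO)^\Gamma,\qquad\Lambda=\widetilde B\#kE .
\]
By \eqref{torsor}, the graded algebra $\widetilde B$ is isomorphic to $B\otimes S$. In particular, $\widetilde B$ and $\Lambda$ are left noetherian.

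By descent along the torsor $L\to X$, the functor $\cO\otimes_S-$ identifies $\Lambda$-modules with $(\Gamma\times E)$-equivariant $B\otimes\cO$-modules. We use this identification freely. The exact functor
\[
\Phi(M)=M\otimes\cO
\]
takes $A\otimes kE$-modules to $\Lambda$-modules and preserves finite generation. In terms of $\widetilde B$-modules it is $M\mapsto M\otimes S$. Its right adjoint $\Psi$ forgets the action of $\cO$, and is exact as well. Both functors respect gradings and commute with tensoring by $E$-modules. Thus $\Phi$ induces functors between the Tate categories, and there are $v$-linear isomorphisms
\begin{equation}\label{adjunction}
\Ext^*_\Lambda(\Phi M,N)\cong\Ext^*_{A\otimes kE}(M,\Psi N).
\end{equation}

\subsection{Full Faithfulness}
Negligibility makes no reference to $\Gamma$ or to $B$. Thanks to the grading, it still controls extensions over $A\otimes kE$.

\begin{lem}\label{vanishing}
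Let $M$ be a finitely generated $A\otimes kE$-module. Let $N$ be a graded $A\otimes kE$-module which is negligible as an $E$-module. Then every element of $\Ext^*_{A\otimes kE}(M,N)$ is annihilated by a power of $v$.
\end{lem}
\begin{proof}
Filtering $M$ by the powers of the radical of $kE$, we may assume that $E$ acts trivially on $M$. We place $M$ in degree zero. Let $P_\bullet\to M$ be a resolution by finitely generated projective $A$-modules, and let $F_\bullet\to k$ be the minimal graded free resolution over $kE'$. Since $N$ is injective over $U$, the groups in question are the cohomology of
\[
\Hom_{A\otimes kE'}\big(P_\bullet\otimes F_\bullet,\ \ker(u|_N)\big).
\]

The complex $F_\bullet$ is the tensor product of the periodic resolutions over the algebras $k[u_i]/(u_i^p)$ with $i\leq r-2$. In homological degrees $2a$ and $2a+1$, these resolutions have generators of degrees $ap^{i+1}\leq ad$ and $ap^{i+1}+p^i\leq ad+d/2$. Hence $F_n$ is generated in degrees at most $nd/2$.

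Suppose that $N$ vanishes in degrees below $c$. Then $\Ext^n_{A\otimes kE}(M,N)$ vanishes in internal degrees below $c-nd/2$. Multiplication by $v^j$ lowers the internal degree by $jq$, whereas it lowers this bound only by $jd$. Since $q>d$, the claim follows.
\end{proof}

\begin{thm}\label{main-ff}
The functors $\Phi\colon\T(A)\to\T(\widetilde B)$ and $\Phi\colon\T^{\Z}(A)\to\T^{\Z}(\widetilde B)$ are fully faithful.
\end{thm}
\begin{proof}
It suffices to consider morphisms between suspensions of finitely generated modules $M$ and $M'$. By Lemma~\ref{localization}(i) and \eqref{adjunction}, we have to show that
\[
\Ext^*_{A\otimes kE}(M,M')\longrightarrow\Ext^*_{A\otimes kE}(M,M'\otimes\cO)
\]
becomes bijective after inverting $v$. The graded case then follows by taking internal degree zero.

So we need that $\Ext^*_{A\otimes kE}(M,M'\otimes(\cO/k))$ is $v$-power torsion. After filtering $M'$, we may assume that $E$ acts trivially on it, and we place it in degree zero. Then $M'\otimes(\cO/k)$ is negligible by Corollary~\ref{flat}, and Lemma~\ref{vanishing} applies.
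\end{proof}

\subsection{The Essential Image}

\begin{lem}\label{retract}
Let $0\to K\to\Phi(M)\to N\to0$ be an exact sequence of $\Lambda$-modules, where $N$ is finitely generated and $M$ is arbitrary. If the class of this extension is annihilated by a power of $v$, then $N$ is a retract in $\T(\widetilde B)$ of $\Phi(M_0)$ for some finitely generated $M_0$. The same holds for graded modules.
\end{lem}
\begin{proof}
By assumption, some $v_N^j$ lifts to $\Ext^{2j}_\Lambda(N,\Phi M)$. Since $\Lambda$ is left noetherian, the functor $\Ext^{2j}_\Lambda(N,-)$ commutes with directed unions. Thus $v_N^j$ lifts to $\Ext^{2j}_\Lambda(N,\Phi M_0)$ for a finitely generated submodule $M_0\subseteq M$. As $v_N^j$ is invertible in the Tate category, the map $\Phi(M_0)\to N$ splits there.
\end{proof}

\begin{thm}\label{main-dense}
Every object of $\Db(\gr\Lambda)$ which is perfect over $\widetilde B$ becomes in $\T^{\Z}(\widetilde B)$ a retract of an object in the image of $\Phi$. In particular, if $B$ has finite global dimension and $S$ is a polynomial ring, then $\Phi\colon\T^{\Z}(A)\to\T^{\Z}(\widetilde B)$ is an equivalence up to retracts.
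\end{thm}
\begin{proof}
By Theorem~\ref{main-ff}, the retracts of objects in the image form a thick subcategory. Truncating a free resolution, we reduce to a finitely generated graded $\Lambda$-module $N$ which is projective over $\widetilde B$. We view $N$ as an equivariant projective $B\otimes\cO$-module, and consider the counit sequence
\begin{equation}\label{counit}
0\to K\to N\otimes\cO\to N\to0 .
\end{equation}
In the middle term, $\cO$ acts on the second factor. The sequence splits over $B\otimes\cO$. Therefore $K$ is flat over $\cO$, and reduction modulo $\m$ gives $K/\m K\cong\m N$ as graded $B\otimes kE$-modules. By Corollary~\ref{flat}, this module is negligible.

Put $H=\Hom_{B\otimes\cO}(N,K)$ and $\overline N=N/\m N$. The graded equivariant $\cO$-module $H$ is flat and bounded below, so $\m H\in\N$ by Corollary~\ref{flat}. Moreover,
\[
H/\m H\cong\Hom_B(\overline N,\m N).
\]
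The submodules $\overline N_{\geq j}$ form a finite filtration of $\overline N$. Its quotients are finitely generated projective $B$-modules with trivial $E$-action. Hence $H/\m H$ has a finite filtration whose quotients are summands of finite sums of shifts of $\m N$. We conclude that $H\in\N$.

Since $N$ is projective over $B\otimes\cO$, we have $\Ext^*_\Lambda(N,K)\cong H^*(\Gamma\times E,H)$. This is $v$-power torsion by Lemma~\ref{vanishing}, applied with $B=k$ and $M=k$. So Lemma~\ref{retract} applies to \eqref{counit}.

Under the final hypotheses, $\widetilde B\cong B\otimes S$ has finite global dimension, and every object of $\Db(\gr\Lambda)$ is perfect over it.
\end{proof}

To remove the grading, we apply this theorem to the diagonal of $X$.

\begin{thm}\label{main-ungraded}
If $S$ is a polynomial ring, then $\Phi\colon\T(k\Gamma)\to\T(S)$ is an equivalence up to retracts.
\end{thm}
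\begin{proof}
In this proof we regard $\Lambda$-modules as equivariant $S$-modules. Let $Q=(\cO\otimes\cO)^\Gamma$, with $\Gamma$ acting diagonally, and let $J$ be the kernel of the multiplication $Q\to S$. Then
\begin{equation}\label{diagonal}
0\to J\to Q\to S\to0
\end{equation}
is an exact sequence of finitely generated graded $(S\otimes S)\#kE$-modules.

Let $\Phi_2$ and $\Psi_2$ be the functors attached to the group $\Gamma\times\Gamma$. The functor $\Psi_2$ is base change along $L\times L\to X\times X$. It turns $Q\to S$ into the restriction of functions from $\Gamma\times L\times L$ to the closed subscheme
\[
\{(\gamma,f,g)\mid g=\gamma f\}\cong\Gamma\times L,
\]
where $E$ acts trivially on the factor $\Gamma$. Thus $\Psi_2J$ is the kernel of a surjective homomorphism of $k[\Gamma]$-algebras
\[
k[\Gamma]\otimes\cO\otimes\cO\longrightarrow k[\Gamma]\otimes\cO .
\]
The quotient of each side by the submodule $k[\Gamma]$ is negligible, by Corollary~\ref{flat}. Hence $\Psi_2J\in\N$.

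By \eqref{adjunction} and Lemma~\ref{vanishing}, there are no nonzero morphisms in $\T^{\Z}(S\otimes S)$ from the image of $\Phi_2$ to $J$. By Theorem~\ref{main-dense}, the object $J$ is zero in this category. So $v_J^j=0$ for some $j$.

Since $S$ has finite global dimension, it remains to treat a finitely generated $S\#kE$-module $N$ which is projective over $S$. The exact functor $-\otimes_SN$ turns \eqref{diagonal} into
\[
0\to J\otimes_SN\to\Phi\Psi(N)\to N\to0,
\]
and $v^j$ vanishes on $J\otimes_SN$. Lemma~\ref{retract} and Theorem~\ref{main-ff} complete the proof.
\end{proof}

\subsection{Height One}
Let $r=1$, so that $kE=U$ and $\deg u=1$. The graded $A\otimes U$-modules concentrated in degrees $0,\dots,p-2$ are the chains $M_0\to\dots\to M_{p-2}$ of $A$-modules. In other words, they are the $\Tri_{p-1}(A)$-modules. The next lemma is a variant of a theorem of Iyama, Kato and Miyachi on $N$-complexes \cite{IKM}.

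\begin{lem}\label{window}
The inclusion induces a triangle equivalence $\Db(\smod\Tri_{p-1}(A))\to\T^{\Z}(A)$.
\end{lem}
\begin{proof}
A graded module in degrees $0,\dots,p-2$ has a projective resolution over $A\otimes U$ concentrated in nonnegative degrees. Factoring out the degrees above $p-2$ gives a projective resolution over $\Tri_{p-1}(A)$. This does not change homomorphisms into $\Tri_{p-1}(A)$-modules, so the inclusion preserves $\Ext$-groups.

For $A$-modules $M$ and $M'$ placed in degree zero, we have
\[
\Ext^*_{A\otimes U}(M,M')\cong\Ext^*_A(M,M')\otimes\Ext^*_U(k,k).
\]
The last factor is free over $k[v]$ on two classes, of internal degrees $0$ and $-1$. Inverting $v$ therefore changes only internal degrees which are at least $p-1$. By Lemma~\ref{localization}(i), the functor is fully faithful on the suspensions of the modules $M(-i)$ with $0\leq i\leq p-2$. These generate its source, so it is fully faithful.

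Finally, $M\otimes W$ is zero in $\T^{\Z}(A)$ and has a filtration with quotients $M,M(-1),\dots,M(1-p)$. Using its degree shifts, we see inductively that the essential image contains $M(j)$ for every $j\in\Z$. These objects generate $\T^{\Z}(A)$ as a triangulated category.
\end{proof}

\begin{thm}\label{main-height-one}
Let a finite dimensional restricted Lie algebra $\g$ act by derivations, compatibly with $p$-th powers, on a left noetherian algebra $B$ of finite global dimension. Then there is a triangle equivalence
\[
\Db\big(\smod\Tri_{p-1}(B\#u(\g))\big)\xrightarrow{\ \simeq\ }\Dsg^{\Z}\big((B\otimes S)\#k\alpha_p\big).
\]
\end{thm}
\begin{proof}
Let $\Gamma$ be the group scheme of height at most one with $k\Gamma=u(\g)$. Then $S$ is a polynomial ring. By Lemmas~\ref{localization}(ii) and~\ref{window} and Theorem~\ref{main-dense}, we obtain an equivalence up to retracts. Its source is the bounded derived category of an abelian category, which is idempotent complete by \cite[Corollary~2.10]{BS}. Hence it is an equivalence.
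\end{proof}

\section{Applications and Examples}\label{applications}

\subsection{Cohomology}
Let $S^{[q]}\subseteq S$ be the $k$-subalgebra generated by the $q$-th powers. It is a finitely generated algebra, and $S$ is a finite module over it.

\begin{cor}\label{fs}
Let $\Gamma$ be an infinitesimal group scheme of height at most $r$.
\begin{itemize}
\item[(i)] There is an isomorphism of graded algebras
\[
H^*(\Gamma,k)\otimes H^*(E,k)[v^{-1}]\ \cong\ H^*(E,S)[v^{-1}].
\]
\item[(ii)] The algebra $S^{[q]}$ acts on the resolution $I^\bullet$ by chain maps, and $I^\bullet$ is finitely generated over it. This gives an algebra homomorphism $S^{[q]}\to H^{\mathrm{ev}}(\Gamma,k)$, which sends $y^q$ to a class of degree $2j$ for $y\in S_j$.
\item[(iii)] \textnormal{(Friedlander--Suslin \cite{FS})} For every finite dimensional $\Gamma$-module $M$, the cohomology $H^*(\Gamma,M)$ is finitely generated over $S^{[q]}$. In particular, $H^*(\Gamma,k)$ is a finitely generated algebra.
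\end{itemize}
\end{cor}
\begin{proof}
For (i), apply Theorem~\ref{main-ff} to the trivial module and use the K\"unneth formula.

Every $q$-th power is $E$-invariant, because $s^q=0$. So for $y\in S_j$, multiplication by $y^q$ commutes with $u$ and with $\Gamma$. It is therefore a chain map $I^\bullet\to I^\bullet[2j]$. The total space of $I^\bullet$ is a direct summand of the finitely generated $S^{[q]}$-module $\cO$. This proves (ii).

In the same way, the complex $(M\otimes I^\bullet)^\Gamma$ is finitely generated over the noetherian ring $S^{[q]}$, and its differential is linear over this ring. The induced action on cohomology is the cup product with the classes of (ii). This gives (iii).
\end{proof}

\begin{rem}
A point $f$ of $X$ is fixed by $E$ exactly when $f(s+t)=f(s)f(t)$. Thus the fixed scheme of $X$ is the scheme $V_r(\Gamma)$ of infinitesimal one-parameter subgroups. Suslin, Friedlander and Bendel \cite{SFB1,SFB2} showed that $V_r(\Gamma)$ describes $H^*(\Gamma,k)$ up to nilpotents and $p$-th powers. Theorems~B and~C say that the $E$-scheme $X$ around this fixed scheme retains the cohomology itself, with all coefficients.
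\end{rem}

\subsection{Skew Group Algebras}
Since the construction is functorial, it can be combined with the results of \cite{KKP}. We write $RG$ for a skew group algebra.

\begin{cor}
Let a finite group $G$ of order prime to $p$ act on a finite dimensional restricted Lie algebra $\g$, and put $\Lambda=S\#k\alpha_p$. Then
\[
\Db\big(\smod\Tri_{p-1}(u(\g)G)\big)\simeq\Dsg^{\Z}(\Lambda G).
\]
\end{cor}
\begin{proof}
Put $\mathcal A=\smod\Tri_{p-1}(u(\g))$ and $\mathcal B=\gr\Lambda$. By functoriality, $\Phi\colon\mathcal A\to\mathcal B$ is an exact $G$-functor. Hence Theorem~A gives an equivalence $\Db(\mathcal A)^G\simeq\Dsg(\mathcal B)^G$.

As $|G|$ is invertible, the comparison functor $\Db(\mathcal A^G)\to\Db(\mathcal A)^G$ is an equivalence, by a theorem of Chen and of Elagin, see \cite[Section~5]{KKP}. The comparison functor $\Dsg(\mathcal B^G)\to\Dsg(\mathcal B)^G$ is fully faithful by \cite[Section~6]{KKP}. So in
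\[
\Db(\mathcal A^G)\longrightarrow\Dsg(\mathcal B^G)\longrightarrow\Dsg(\mathcal B)^G
\]
the composite is an equivalence and the second functor is fully faithful. Thus the first functor is an equivalence.
\end{proof}

\subsection{Examples}
In the following examples $r=1$.

\begin{exam}
Let $\Gamma=\mu_p$. The value and the first $p-2$ derivatives of $f'/f$ at $t=0$ are coordinates on $X$. Using the identity $y^{(p-1)}+y^p=0$ for $y=f'/f$, we obtain
\[
S=k[y_1,\dots,y_{p-1}],\qquad\partial y_i=y_{i+1}\ \ (i<p-1),\qquad\partial y_{p-1}=-y_1^p,
\]
with $\deg y_i=i$. For $\Gamma=\mu_p^n$ we have $k\Gamma\cong k^{p^n}$. Hence the graded singularity category of $S^{\otimes n}\#k\alpha_p$ is a product of $p^n$ copies of the derived category of a quiver of type $A_{p-1}$. In particular, it has only finitely many indecomposable objects up to degree shift. Note that the algebra is connected graded, and that $S^{\otimes n}$ has Krull dimension $n(p-1)$.
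\end{exam}

\begin{exam}
For $\Gamma=\alpha_p$ we get the same ring $S$ with $\partial y_{p-1}=0$. This is the linear action with a single Jordan block of size $p-1$. Its equivariant graded singularity category is $\Db(\smod\Tri_{p-1}(k[x]/(x^p)))$.
\end{exam}

\begin{exam}
Let $H$ be a smooth affine group of dimension $n$, and let its Frobenius kernel $\Gamma$ act on $B=k[H]$ by translation. Then $B\#k\Gamma$ is Morita equivalent to $k[H^{(1)}]$, and $\widetilde B$ is the coordinate ring of the scheme $J_{p-1}H$ of all maps $\alpha_p\to H$. Theorem~\ref{main-height-one} gives
\[
\Dsg^{\Z}\big(k[J_{p-1}H]\#k\alpha_p\big)\simeq\Db\big(\smod\Tri_{p-1}(k[H^{(1)}])\big).
\]
By the same theorem for $\g=0$, the right hand side is equivalent to $\Dsg^{\Z}(k[H^{(1)}]\otimes k\alpha_p)$. We thus obtain a graded singular equivalence between a nontrivial action in dimension $pn$ and a trivial action in dimension $n$.
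\end{exam}

\end{document}
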